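\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Pairwise-Independent Prophet Inequality with a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet inequality problem, a decision maker selects one of $n$ random values online and is compared with their expected maximum. For mutually independent values, Rubinstein, Wang, and Weinberg~\cite{RWW20} showed that one sample from each distribution yields the optimal ratio of $1/2$: it suffices to use the largest sample as a threshold. We study what a single sample can achieve when the values are only pairwise independent. We prove that the competitive ratio of the same policy is then exactly $1/e$, even against an adversary who chooses the arrival order after seeing all realizations. No single-threshold policy does better, even for a fixed and known order, and no policy of any kind achieves $1/e+0.001$ against this adversary. When the sample is instead one draw from the joint distribution, we show that the optimal ratio against this adversary lies between $0.29$ and $1/3$.
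\end{abstract}

\section{Introduction}
Suppose that you are selling a painting to one of several dealers. They make their offers one at a time, and an offer that you decline is gone. All that you know about each dealer is one offer that she once made for a similar painting. You have no reason to think that any two dealers influence each other, but you cannot exclude more intricate dependencies among larger groups. What price should you ask, and how much of the best offer can you expect to obtain?

The underlying stopping problem is the \emph{prophet inequality problem}. Nonnegative random values $V_1,\dots,V_n$ are revealed one by one, and at most one of them can be accepted, at the moment when it is revealed. A policy is \emph{$c$-competitive} if its expected reward is always at least $c\cdot\E[\max_i V_i]$. For mutually independent values with known distributions, the best ratio is $1/2$~\cite{KS78}, and a single threshold attains it~\cite{S84}. A threshold can be read as a posted price, which has made the problem a basic tool in mechanism design~\cite{CHMS10,HKS07}.

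However, both assumptions behind this result are strong. Distributions usually have to be learned from data, and mutual independence is hard to verify. The first assumption can be removed at no cost by the \emph{maximum sample policy}, which accepts the first value that exceeds all the samples.

\begin{thm}[Rubinstein, Wang, and Weinberg~\cite{RWW20}]\label{thm:RWW}
If the values are mutually independent and one independent sample from each distribution is given, then the maximum sample policy is $1/2$-competitive.
\end{thm}

The second assumption cannot simply be dropped, because no constant ratio is possible under arbitrary correlation~\cite{HK92}. Caragiannis et al.~\cite{CGLW21} therefore proposed to relax it to \emph{pairwise} independence. For known distributions, Abdallah and Wajc~\cite{AW26} recently placed the optimal ratio between $0.439$ and $0.474$, and showed that it can be attained with knowledge of the marginal distributions alone.

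In this paper, we relax both assumptions at once. There are two natural meanings of a single sample here. In the \emph{product sample model}, we receive one sample from each marginal distribution, and these samples are drawn independently. In the \emph{joint sample model}, we receive one independent copy of the whole vector. Gupta et al.~\cite{GHKL24} obtained a constant ratio, about $0.07$, in the joint sample model. To our knowledge, no tight bound was known in either model. The proof of Theorem~\ref{thm:RWW} does not apply, because it exchanges each value with its sample independently, and this operation changes a distribution that is only pairwise independent.

\paragraph*{Our Contributions}
For the product sample model, we prove that the maximum sample policy is $1/e$-competitive (Theorem~\ref{thm:main}). The guarantee holds for every tail probability, and it holds against the \emph{almighty adversary}, who chooses the order after seeing the values, the samples, and the random bits of the policy. The proof compares the policy with the actual distribution of the maximum. A correlation structure that raises the maximum must also make the threshold easier to exceed, and we quantify this trade-off.

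We then show that $1/e\approx 0.3679$ is the optimal ratio of single-threshold policies, even if the order is fixed and known (Theorem~\ref{thm:threshold}). Thus the largest sample is an optimal anonymous posted price. Moreover, no policy whatsoever is $0.3689$-competitive against the almighty adversary (Theorem~\ref{thm:general}). This determines the optimal ratio against that adversary to within $0.001$. Since the $0.439$-competitive policy of~\cite{AW26} works against the same adversary, one sample is strictly weaker than knowledge of the marginals, in contrast with Theorem~\ref{thm:RWW}.

For the joint sample model, we raise the guarantee to $0.29$, again with the maximum sample policy, and we prove an upper bound of $1/3$ for the same two classes of policies (Theorems~\ref{thm:joint} and~\ref{thm:jointupper}).

We do not close the last $0.001$ for general policies or the gap in the joint sample model. Our upper bounds also do not cover general policies in a fixed order.

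\subsection{Related work}
Prophet inequalities with samples were introduced by Azar et al.~\cite{AKW14}. Under mutual independence, the optimal ratio of $1/2$ is now attained from a single sample even for matroid constraints~\cite{ABHHMS26}. Nuti and Vondr\'ak~\cite{NV23} studied the probability of selecting the largest value with one sample from each distribution. Correa et al.~\cite{CDFS19} considered identically distributed values with an unknown distribution. They used Ramsey's theorem to make a policy insensitive to magnitudes, and we use this method in Section~\ref{subsec:general}.

For pairwise-independent values with known distributions, a ratio of $\sqrt2-1$ was known~\cite{CGLW21,GHKL24} before the work of Abdallah and Wajc~\cite{AW26}. Gupta et al.~\cite{GHKL24} obtained constant ratios for several classes of matroids, whereas Dughmi et al.~\cite{DKP24} showed that general matroids admit none. Gravin and Wang~\cite{GW24} studied the robustness of optimal auctions to limited independence.

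\section{Preliminaries}
\subsection{Model}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. An instance is a distribution of a vector $V=(V_1,\dots,V_n)$ of pairwise-independent nonnegative random variables with finite means. A policy knows $n$ but not the distribution, and it may be randomized. It first receives a sample vector $S=(S_1,\dots,S_n)$ that is independent of $V$. In the product sample model, the $S_i$ are mutually independent and $S_i$ has the distribution of $V_i$. In the joint sample model, $S$ has the distribution of $V$.

The pairs $(i,V_i)$ then arrive one by one, and each must be accepted or rejected on arrival. The reward $\ALG$ is the accepted value, or $0$ if nothing is accepted. In the \emph{fixed order}, the indices arrive as $1,2,\dots,n$. The \emph{almighty adversary}~\cite{FSZ16} instead chooses the order as a function of $V$, $S$, and the random bits of the policy, and does not announce it.

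A \emph{single-threshold policy} computes $\tau\in\mathbb{R}\cup\{\infty\}$ from $S$ and its random bits. Until it stops, it accepts values above $\tau$ and rejects values below $\tau$; values equal to $\tau$ may be treated in any way. The maximum sample policy uses the threshold $T=\max_i S_i$. It breaks ties by giving each value and each sample an independent uniform tag in $[0,1]$ and comparing lexicographically.

\subsection{Basic observation}\label{subsec:basic}
Our guarantees take the form
\begin{equation}\label{eq:dominance}
\Pr[\ALG>x]\ \ge\ c\cdot\Pr\Big[\max_i V_i>x\Big]\qquad\text{for all }x\ge0,
\end{equation}
which gives $c$-competitiveness by integration.

To prove \eqref{eq:dominance} for the maximum sample policy, we may assume that the marginal distribution functions $F_1,\dots,F_n$ are continuous. Indeed, let $\bar F$ be their average, and replace a value or sample $w$ with tag $u$ by the \emph{rank} $(1-u)\bar F(w-)+u\bar F(w)$. The ranks have continuous distributions, and the independence assumptions are preserved. Almost surely, the ranks are ordered as the tagged values are, and a value exceeds $x$ exactly when its rank exceeds $\bar F(x)$.

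Let $G=\prod_i F_i$. We call $-\ln G(x)$ the \emph{level} of $x$, so that larger values have smaller levels. For $\lambda>0$, let $v(\lambda)$ be a point of level $\lambda$, and define
\[
H(\lambda)=\Pr\Big[\max_i V_i>v(\lambda)\Big].
\]
The choice of $v(\lambda)$ is immaterial, because no $V_i$ has mass between two points of the same finite level. The function $H$ is nondecreasing. It tends to $1$ as $\lambda\to\infty$, since $G(\max_i V_i)\ge\prod_i F_i(V_i)>0$ almost surely. Hence it suffices to prove \eqref{eq:dominance} for $x=v(a)$ with $0<a<\infty$: the case $G(x)=1$ is trivial, and the case $G(x)=0$ follows by letting $a\to\infty$.

The next lemma contains everything that our guarantees use about pairwise independence. Its proof combines classical Bonferroni-type inequalities~\cite{DS67} with a splitting of each variable into Poisson counts, as in the sharding technique of Harb~\cite{H25}.

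\begin{lemma}\label{lem:basic}
For all $a,\mu>0$, the following hold.
\begin{enumerate}
\item[(i)] $\max\{a-a^2/2,\ (4a-a^2)/6\}\le H(a)\le a$.
\item[(ii)] $(1-a)\mu-\mu^2/2\le H(a+\mu)-H(a)\le\mu$.
\item[(iii)] With probability at least $H(a)-\min\{a,1\}\mu$, some value exceeds $v(a)$ and no value lies in $(v(a+\mu),v(a)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_i=-\ln F_i(v(a))$ and $\mu_i=-\ln F_i(v(a+\mu))-a_i$, so that $\sum_i a_i=a$ and $\sum_i\mu_i=\mu$. If $Y_i$ and $Z_i$ are independent Poisson variables with means $a_i$ and $\mu_i$, then the events
\[
\{Y_i\ge1\},\qquad\{Y_i=0,\ Z_i\ge1\},\qquad\{Y_i=Z_i=0\}
\]
have the same probabilities as $\{V_i>v(a)\}$, $\{v(a+\mu)<V_i\le v(a)\}$, and $\{V_i\le v(a+\mu)\}$, respectively. Given $V$, draw each pair $(Y_i,Z_i)$ independently from its law conditioned on the corresponding event. The $n$ pairs are then pairwise independent, and each has its unconditioned law. Consequently, $Y=\sum_iY_i$ and $Z=\sum_iZ_i$ satisfy
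\[
\E[Y]=a,\quad \E\tbinom Y2=a^2/2,\quad \E[Z]=\mu,\quad \E\tbinom Z2=\mu^2/2,\quad \E[YZ]=a\mu .
\]
Claims (i) and (ii) follow by taking expectations in
\begin{gather*}
\max\Big\{Y-\tbinom Y2,\ \tfrac23Y-\tfrac13\tbinom Y2\Big\}\le\one[Y\ge1]\le Y,\\
Z-\tbinom Z2-YZ\le\one[Y=0,\ Z\ge1]\le Z .
\end{gather*}
The event in (iii) contains $\{Y\ge1,\ Z=0\}$, and $\Pr[Y\ge1,\ Z\ge1]\le\min\{\E[YZ],\E[Z]\}$.
\end{proof}

Whatever the order, the maximum sample policy obtains more than $v(a)$ if some value exceeds $T$ and all values exceeding $T$ also exceed $v(a)$. Let $\Lambda$ be the level of $T$, which is independent of $V$. By Lemma~\ref{lem:basic}(iii), in both sample models we have
\begin{equation}\label{eq:conditional}
\Pr[\ALG>v(a)\mid\Lambda=\lambda]\ \ge\
\begin{cases}
H(\lambda)&\text{if }\lambda\le a,\\
\big(H(a)-\min\{a,1\}(\lambda-a)\big)^+&\text{if }\lambda>a.
\end{cases}
\end{equation}

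\section{Product sample model}
In this model, $T$ has the continuous distribution function $G$. Therefore $\Lambda$ is exponentially distributed with mean $1$.

\subsection{Analysis of the maximum sample policy}
Our main result is the following.

\begin{thm}\label{thm:main}
In the product sample model, the maximum sample policy satisfies \eqref{eq:dominance} with $c=1/e$ against the almighty adversary. In particular, it is $1/e$-competitive.
\end{thm}

Fix $a>0$, and write
\[
P=H(a),\qquad d=a-P,\qquad m=\min\{a,1\}.
\]
By Lemma~\ref{lem:basic}(i), we have $0\le d\le a^2/2$. A small $d$ is favorable to the prophet. The first lemma shows that it also helps the policy. Define the continuous function
\[
\psi(d)=
\begin{cases}
(1+\sqrt{2d})\,e^{-\sqrt{2d}}&\text{if }0\le d\le1/2,\\
e^{-1}+e^{-d-1/2}&\text{if }d\ge1/2 .
\end{cases}
\]

\begin{lemma}\label{lem:integral}
$\Pr[\ALG>v(a)]\ge\psi(d)-(1+m)e^{-a}+m\,e^{-a-P/m}$.
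\end{lemma}
\begin{proof}
By \eqref{eq:conditional}, the thresholds of level greater than $a$ contribute at least
\[
e^{-a}\int_0^{P/m}(P-m\mu)e^{-\mu}\dd\mu=e^{-a}\big(P-m+me^{-P/m}\big).
\]
It therefore suffices to show that
\begin{equation}\label{eq:high}
\int_0^aH(\lambda)e^{-\lambda}\dd\lambda\ \ge\ \psi(d)-(1+P)e^{-a}.
\end{equation}
For $\lambda\le a$, Lemma~\ref{lem:basic} gives both $H(\lambda)\ge\lambda-\lambda^2/2$ and $H(\lambda)\ge P-(a-\lambda)=\lambda-d$. We use the identities
\[
\int_0^z\Big(\lambda-\frac{\lambda^2}2\Big)e^{-\lambda}\dd\lambda=\frac{z^2}2e^{-z},
\qquad
\int_z^a(\lambda-d)e^{-\lambda}\dd\lambda=(1+z-d)e^{-z}-(1+P)e^{-a}.
\]
If $d\le1/2$, adding them with $z=\sqrt{2d}\le a$ gives \eqref{eq:high}.

If $d>1/2$, then $a>1$ and $P\ge H(1)\ge1/2$, so $1<d+1/2\le a$. We bound $H$ from below by $\lambda-\lambda^2/2$ on $[0,1]$, by $1/2$ on $[1,d+1/2]$, and by $\lambda-d$ on $[d+1/2,a]$. The integral in \eqref{eq:high} is then at least
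\[
\frac{e^{-1}}2+\frac{e^{-1}-e^{-d-1/2}}2+\frac32e^{-d-1/2}-(1+P)e^{-a}=\psi(d)-(1+P)e^{-a}.\qedhere
\]
\end{proof}

It remains to compare this bound with $P/e$.

\begin{lemma}\label{lem:calculus}
The quantity $\Phi=\psi(d)-(1+m)e^{-a}+m\,e^{-a-P/m}-P/e$ is positive.
\end{lemma}
\begin{proof}
We consider three cases: (i) $a=1$, (ii) $a<1$, and (iii) $a>1$. Note that $\psi'(d)=-e^{-\sqrt{2d}}$ on $[0,1/2]$.

In case (i), we have $d\in[0,1/2]$ and $\Phi=h(d)$, where
\[
h(d)=\psi(d)-\frac2e+e^{d-2}-\frac{1-d}e .
\]
The derivative $h'(d)=-e^{-\sqrt{2d}}+e^{d-2}+e^{-1}$ is increasing, so $h$ is convex. To five decimal places,
\[
e^{-\sqrt{0.4}}=0.53129,\qquad \psi(0.2)=0.86730,\qquad e^{-1.8}=0.16530,\qquad e^{-1}=0.36788 .
\]
Thus $h(0.2)>0.0024$ and $0<h'(0.2)<0.002$. The tangent at $0.2$ shows that $h>0.002$ on $[0,1/2]$.

In case (ii), write $d=a^2t^2/2$ with $t\in[0,1]$, and put $\kappa=1-t^2/2$. Since $\psi(d)-(1+a)e^{-a}=\int_{at}^a\lambda e^{-\lambda}\dd\lambda$ and $P/a=1-at^2/2$, we obtain
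\[
e\,\Phi=a^2\int_t^1s\,e^{1-as}\dd s+a\Big(e^{-a\kappa}-1+\frac{at^2}2\Big).
\]
Let $\chi(y)=e^y-1-y$. Substituting $e^{1-as}=\chi(1-as)+2-as$ and $e^{-a\kappa}-1=\chi(-a\kappa)-a\kappa$ yields
\[
\frac{e\,\Phi}{a^3}=\frac1a\int_t^1s\,\chi(1-as)\dd s+\frac{\chi(-a\kappa)}{a^2}-\frac{1-t^3}3 .
\]
For fixed $t$, the right-hand side is nonincreasing in $a\in(0,1]$. This holds for the first term because $\chi$ is nonnegative and increasing on $[0,\infty)$, and for the second because $\chi(-y)/y^2=\int_0^1(1-u)e^{-uy}\dd u$. Hence $\Phi\ge a^3h(t^2/2)>0$.

In case (iii), we have $m=1$ and $1-d<P\le1$. For fixed $d$, we regard $\Phi$ as the function
\[
\Phi_d(P)=\psi(d)-e^{-d}\big(2e^{-P}-e^{-2P}\big)-\frac Pe .
\]
We first observe that $\psi(d)\ge e^{-1}+e^{-d-1/2}$ for all $d\ge0$. Indeed, equality holds for $d\ge1/2$, and on $[0,1/2]$ the difference has derivative $e^{-d-1/2}-e^{-\sqrt{2d}}\le0$. It follows that
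\[
\Phi_d(1)\ge e^{-d}\big(e^{-1/2}-2e^{-1}+e^{-2}\big)>0,
\]
because $e^{-1/2}>0.606$ and $2e^{-1}-e^{-2}<0.601$. Next,
\[
\Phi_d'(P)=2e^{-d}\big(e^{-P}-e^{-2P}\big)-e^{-1}\le\tfrac12e^{-d}-e^{-1}.
\]
If $d\ge1-\ln2$, then $\Phi_d$ is nonincreasing, and $\Phi_d(P)\ge\Phi_d(1)>0$. If $d<1-\ln2$, then the interval $[1-d,1]$ lies above $\ln2$, where $\Phi_d''(P)=2e^{-d}(2e^{-2P}-e^{-P})\le0$. Hence $\Phi_d(P)\ge\min\{\Phi_d(1-d),\Phi_d(1)\}$. This is positive, since $\Phi_d(1-d)=h(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:integral} and~\ref{lem:calculus} give $\Pr[\ALG>v(a)]\ge H(a)/e$ for every $a>0$. As explained in Section~\ref{subsec:basic}, this proves \eqref{eq:dominance}.
\end{proof}

\subsection{Limits of single-threshold policies}\label{subsec:threshold}
We now construct the instances used in all our upper bounds. Their ingredients, an exchangeable pairwise-independent law and a rare large value, are standard (see, e.g.,~\cite{AW26}). We state the resulting bounds for both sample models, so that they can be reused in Section~\ref{sec:joint}.

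Fix integers $K\ge2$ and $L\ge1$. There are $KL$ \emph{ordinary} variables and one \emph{jackpot}. Each of them has its own positive \emph{weight}; it equals this weight when it is \emph{active} and equals $0$ otherwise. The weights are distinct, and the jackpot has the largest one. In decreasing order of weight, the ordinary variables are divided into $L$ blocks of size $K$. Independently in each block, the set of active variables is
\begin{itemize}
\item a uniformly random singleton with probability $1/K$,
\item a uniformly random pair with probability $(K-1)/(2K)$, and
\item empty otherwise.
\end{itemize}
The jackpot is active exactly on the event $\mathcal E$ that every block has one active variable. This event has probability $\varepsilon=K^{-L}$.

Each ordinary variable is active with probability $1/K$, and any two of them are active together with probability $1/K^2$. Given $\mathcal E$, each is still active with probability $1/K$. The $KL+1$ variables are therefore pairwise independent.

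Condition the actual vector $V$ on $\mathcal E$. Let $N\le L$ be the number of its active ordinary variables that are heavier than every ordinary variable active in the sample. For a given block, let $\alpha$ be the probability that the sample has no active variable there. Let $\beta$ be the probability that the sample has an active variable there that is at least as heavy as the one active in $V$. Then $\Pr[N=0]=\beta$. By considering the first block in which the sample has an active variable, we obtain
\begin{equation}\label{eq:pgf}
\E[y^N]=\sum_{\ell=0}^{L-1}(\alpha y)^\ell\big(\beta+(1-\alpha-\beta)y\big)+(\alpha y)^L
\le\frac{\beta+(1-\alpha-\beta)y}{1-\alpha y}+\alpha^L
\end{equation}
for $y\in[0,1]$. In the product sample model, as $K\to\infty$,
\begin{equation}\label{eq:productlimit}
\alpha=\Big(1-\frac1K\Big)^K\to\frac1e,
\qquad
\beta=\frac1K\sum_{u=1}^K\Big(1-\Big(1-\frac1K\Big)^u\Big)\to\int_0^1(1-e^{-s})\dd s=\frac1e .
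\end{equation}

Finally, let $\delta>0$, and suppose that the weight $W$ of the jackpot is so large that all other values are at most $\delta\varepsilon W$. Since $\E[\max_iV_i]\ge\varepsilon W$, we have
\begin{equation}\label{eq:jackpot}
\frac{\E[\ALG]}{\E[\max_iV_i]}\le\Pr[\text{the jackpot is accepted}\mid\mathcal E]+\delta .
\end{equation}

\begin{prop}\label{prop:threshold}
In either sample model and for every $K\ge2$, the competitive ratio of any single-threshold policy in the fixed order is at most $\beta+1/K$.
\end{prop}
\begin{proof}
Let $L=1$ and $n=K+1$, and fix $\delta>0$. We choose the weights $w_1<\dots<w_{K+1}$ of the variables $1,\dots,K+1$ inductively; the last variable is the jackpot. Once $w_1,\dots,w_i$ are chosen, where $i\ge0$, there are finitely many sample vectors in which no variable after $i$ is active. Choose $w_{i+1}$ so large that
\[
\Pr[w_{i+1}\le\tau<\infty]\le\delta
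\]
for each of these vectors. Choose $w_{K+1}$ large enough for \eqref{eq:jackpot} as well.

Condition on $\mathcal E$. The jackpot is active in the sample with probability $1/K$, and $N=0$ with probability $\beta$. Suppose that neither event occurs, and let $i$ be the last index active in the sample, with $i=0$ if there is none. Then a value of at least $w_{i+1}$ arrives before the jackpot. The policy can reject this value and accept the jackpot only if $w_{i+1}\le\tau<\infty$. By \eqref{eq:jackpot}, the ratio is at most $\beta+1/K+2\delta$, and $\delta$ is arbitrary.
\end{proof}

Letting $K\to\infty$ and using \eqref{eq:productlimit}, we see that Theorem~\ref{thm:main} is tight.

\begin{thm}\label{thm:threshold}
In the product sample model, no single-threshold policy has a competitive ratio greater than $1/e$, even in the fixed order.
\end{thm}

\subsection{Limits of general policies}\label{subsec:general}
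A general policy may use the indices, the magnitudes of the values, and the history. Against the almighty adversary, all of this gains less than $0.001$.

\begin{thm}\label{thm:general}
In the product sample model, the competitive ratio of any policy against the almighty adversary is at most
\[
(e-1)(2e-3)-2\sqrt{(e-2)(e-1)^3}=0.36885\ldots
\]
\end{thm}

The adversary will only need to know which values the policy would accept if they arrived first. Fix a policy for $n$ variables. For positive integers $s_1<\dots<s_k<u_1<\dots<u_r$ with $k+r\le n$, consider the following experiment. Assign distinct, uniformly random indices to these $k+r$ numbers. Give the policy the sample vector that has $s_1,\dots,s_k$ at their indices and $0$ elsewhere, and draw its random bits once. Let $\xi_b\in\{0,1\}$ indicate whether the policy would accept $u_b$ if it arrived first, with its assigned index. For $r=j+1$, define
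\[
p_j(s;u)=\Pr[\xi_1=\dots=\xi_j=0,\ \xi_{j+1}=1].
\]

On a suitable set of numbers, the $\xi_b$ behave almost like conditionally independent coin flips. The proof uses Ramsey's theorem~\cite{R30}: for every finite coloring of the $q$-element subsets of an infinite set, there is an infinite subset whose $q$-element subsets all have the same color. Its second half is a finite version of the fact that spreadable sequences are conditionally i.i.d.~\cite{RN57}.

\begin{lemma}\label{lem:ramsey}
Let $\delta>0$, $B=\lceil1/\delta\rceil$, and $n\ge k_0+(L+1)B$. There are an infinite set $\mathcal W$ of positive integers and $[0,1]$-valued random variables $\theta_1,\dots,\theta_{k_0}$ such that
\[
p_j(s;u)\le\E\big[\theta_k(1-\theta_k)^j\big]+\delta+2L\sqrt\delta
\]
for all $k\in[k_0]$, all $0\le j\le L$, and all $s_1<\dots<s_k<u_1<\dots<u_{j+1}$ in $\mathcal W$.
\end{lemma}
\begin{proof}
For each $k$ and $j$, color the $(k+j+1)$-element sets by $\lfloor p_j(s;u)/\delta\rfloor$. For each $k$, also color the $(k+2)$-element sets by $\lfloor\Pr[\xi_1=\xi_2=1]/\delta\rfloor$. Applying Ramsey's theorem to these finitely many colorings in turn, we obtain an infinite set $\mathcal W$ on which each of these probabilities varies by at most $\delta$.

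Fix $k$. Run the experiment on the $k+(L+1)B$ smallest elements of $\mathcal W$, with the first $k$ as the samples. Divide the indicators into $L+1$ consecutive groups of size $B$, and let $\eta_0,\dots,\eta_L$ be the group averages. The expectations $\E[\xi_b\xi_{b'}]$ with $b\ne b'$ all lie in an interval $[\rho,\rho+\delta]$ with $\rho\ge0$. Hence $\E[\eta_i^2]\le\rho+\delta+1/B$ for all $i$, and $\E[\eta_0\eta_i]\ge\rho$ for $i\ge1$. It follows that
\[
\E|\eta_i-\eta_0|\le\sqrt{2\delta+2/B}\le2\sqrt\delta .
\]
The quantity $\E[\eta_j\prod_{i<j}(1-\eta_i)]$ is an average of values of $p_j$ on $\mathcal W$ with $k$ samples, so it is within $\delta$ of every such value. Replacing each $\eta_i$ in it by $\eta_0$ changes it by at most $2j\sqrt\delta$. Thus $\theta_k=\eta_0$ has the required property.
\end{proof}

\begin{prop}\label{prop:general}
In either sample model and for every $K\ge2$, the competitive ratio of any policy against the almighty adversary is at most
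\[
\max_{0\le y\le1}\frac{(1-y)\big(\beta+(1-\alpha-\beta)y\big)}{1-\alpha y}.
\]
\end{prop}
\begin{proof}
Fix $L$ and $\delta$. Put $M=\lceil KL/\delta\rceil$, $k_0=M+KL$, and $n=k_0+(L+1)\lceil1/\delta\rceil$, and apply Lemma~\ref{lem:ramsey}. Set aside the $M$ smallest elements of $\mathcal W$. Use the next $KL$ elements as the ordinary weights, and take a jackpot weight in $\mathcal W$ that is large enough for \eqref{eq:jackpot}.

The number of active samples carries some information about $N$, which we hide by padding. For $t\in[M]$, add $t$ constant variables equal to the $t$ smallest elements of $\mathcal W$. Then add constant zeros until there are $n$ variables, and assign the indices by a permutation $\sigma$. Each choice of $(t,\sigma)$ gives a pairwise-independent instance. We choose $t$ and $\sigma$ independently and uniformly.

If the policy would accept some active ordinary variable in the first position, the adversary presents that variable first. Otherwise, it presents the jackpot first. Thus the jackpot is accepted only if it would be accepted in the first position and none of the $N$ variables defined above would be.

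Condition on $\mathcal E$, on $t$, and on which variables are active in $V$ and in $S$, but not on $\sigma$. Suppose that the jackpot is inactive in the sample, which fails with probability $\varepsilon$. Let $z\le KL$ be the number of ordinary variables active in the sample, so that the sample has $t+z$ nonzero entries. These entries, the $N$ heavier active variables, and the jackpot have distinct, uniformly random indices. By Lemma~\ref{lem:ramsey}, the jackpot is accepted with probability at most
\[
g_N(t+z)+\delta+2L\sqrt\delta,\qquad\text{where }g_j(k)=\E\big[\theta_k(1-\theta_k)^j\big]\in[0,1].
\]
The variable $t$ is independent of $(z,N)$. Moreover, the average of $g_j(t+z)$ over $t\in[M]$ exceeds that of $g_j(t)$ by at most $z/M\le\delta$. For each $t$, we have
\[
\E[g_N(t)]\le\max_{0\le y\le1}\,(1-y)\,\E[y^N].
\]
By \eqref{eq:pgf} and \eqref{eq:jackpot}, there is a choice of $(t,\sigma)$ for which the ratio exceeds the claimed bound by at most $\alpha^L+K^{-L}+3\delta+2L\sqrt\delta$. Let $\delta\to0$ and then $L\to\infty$.
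\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:productlimit}, the function in Proposition~\ref{prop:general} converges uniformly on $[0,1]$, as $K\to\infty$, to
\[
\frac{(1-y)(1+(e-2)y)}{e-y}=(e-1)(2e-3)-(e-2)(e-y)-\frac{(e-1)^3}{e-y}.
\]
The theorem follows by applying the AM--GM inequality to the last two terms.
\end{proof}

\section{Joint sample model}\label{sec:joint}
In this model, the samples are themselves only pairwise independent, so the threshold need not follow $G$. In return, $T$ and $\max_iV_i$ are independent and identically distributed. In particular, $\Lambda$ has the distribution function $H$, which is continuous by Lemma~\ref{lem:basic}.

\begin{thm}\label{thm:joint}
In the joint sample model, the maximum sample policy satisfies \eqref{eq:dominance} with $c=0.29$ against the almighty adversary.
\end{thm}
\begin{proof}
Fix $a>0$, and let $P=H(a)>0$, $m=\min\{a,1\}$, and $r=P/m$. By \eqref{eq:conditional} and Fubini's theorem,
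\begin{align*}
\Pr[\ALG>v(a)]
&\ge\int_0^aH(\lambda)\dd H(\lambda)+\int_a^\infty\big(P-m(\lambda-a)\big)^+\dd H(\lambda)\\
&=\frac{P^2}2+m\int_a^{a+r}\big(H(\lambda)-P\big)\dd\lambda .
\end{align*}
Let $R=\Pr[\ALG>v(a)]/P$. Since $H$ is nondecreasing, we obtain
\begin{equation}\label{eq:average}
R\ge\frac1{r'}\int_a^{a+r'}H(\lambda)\dd\lambda-\frac P2\qquad\text{for every }r'\in(0,r].
\end{equation}
We will also use the second lower bound of Lemma~\ref{lem:basic}(i), in the form
\begin{equation}\label{eq:beyond}
H(1+t)\ge\frac12+\frac t3-\frac{t^2}6\qquad(t\ge0).
\end{equation}

We first consider the case $a\ge1$. Here $r=P\ge1/2$, and we take $r'=1/2$. On the first half of the interval we use $H\ge P$, and on the second half we use monotonicity and \eqref{eq:beyond}. This gives
\[
R\ge2\int_{1/4}^{1/2}\Big(\frac12+\frac t3-\frac{t^2}6\Big)\dd t=\frac{173}{576}>0.3 .
\]

Next, suppose that $a<1$. Put $b=1-a$ and $\gamma=P-(1-b^2)/2$. By Lemma~\ref{lem:basic}(i), we have $\gamma\ge0$ and $r\ge1-a/2$. We take $r'=1-a/2=(1+b)/2$, so that the interval in \eqref{eq:average} is $[a,1+a/2]$. Lemma~\ref{lem:basic}(ii) and monotonicity give
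\[
H(\lambda)\ge\frac12+\gamma-\frac{\big((1-\lambda)^+\big)^2}2\qquad(\lambda\ge a).
\]
We use this bound up to $1+t_0$, where $t_0=(1-3b)^+/4\le a/2$, and we use \eqref{eq:beyond} afterwards. The first part has length $b+t_0\ge r'/2$, so the total coefficient of $\gamma$ in \eqref{eq:average} is nonnegative. Therefore
\begin{align*}
R&\ge\frac{1+b^2}4+\frac2{1+b}\left(-\frac{b^3}6+\int_{t_0}^{a/2}\Big(\frac t3-\frac{t^2}6\Big)\dd t\right)\\
&\ge\frac{1+b^2}4+\frac1{1+b}\left(-\frac{b^3}3+\frac{a^2}{12}-\frac{a^3}{72}-\frac{t_0^2}3\right).
\end{align*}
Substituting $a=1-b$, we obtain
\[
1800(1+b)(R-0.29)\ge f(b)-600\,t_0^2,\qquad\text{where }f(b)=53-297b+525b^2-125b^3 .
\]
If $b\ge1/3$, then $t_0=0$. The concave function $f'$ is positive at $1/3$ and at $1$, so $f(b)\ge f(1/3)>7$. If $b<1/3$, then
\[
f(b)-600\,t_0^2=15.5-72b+187.5b^2-125b^3\ge15.5-72b+145b^2>0,
\]
because the last quadratic has a negative discriminant. In both cases, $R\ge0.29$.
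\end{proof}

The instances of Section~\ref{subsec:threshold} are harder in this model, because a block of the sample is now empty about half of the time.

\begin{thm}\label{thm:jointupper}
In the joint sample model, no single-threshold policy has a competitive ratio greater than $1/3$, even in the fixed order. No policy has a competitive ratio greater than $1/3$ against the almighty adversary.
\end{thm}
\begin{proof}
As $K\to\infty$, a block of the sample is empty with probability tending to $1/2$, and it contains a uniformly random pair with probability tending to $1/2$. In the latter case, the variable active in $V$ is heavier than both members of the pair with probability tending to $1/3$. Hence $\alpha\to1/2$ and $\beta\to1/3$. The first claim follows from Proposition~\ref{prop:threshold}. The function in Proposition~\ref{prop:general} converges uniformly on $[0,1]$ to
\[
\frac{(1-y)(1/3+y/6)}{1-y/2}=\frac13\cdot\frac{2-y-y^2}{2-y}\le\frac13,
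\]
which proves the second claim.
\end{proof}

\end{document}
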